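\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde N}
\newcommand{\supp}{\operatorname{supp}}

\title{Aligning Any Number of Inhomogeneous Random Graphs:\\ The Sharp Degree Condition for Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns exact alignment of $m$ graphs, each subsampled with probability $s$ from an inhomogeneous random graph on $n$ nodes with unknown edge probabilities. For fixed $m$ and $s$, Ameen and Hajek gave a sufficient condition on the expected degrees. It requires a polynomial margin and edge probabilities below $n^{-1/2}$. We analyze an estimator that minimizes the size of a union graph, assuming only that the edge probabilities are $o(1)$ and letting $m$ and $s$ depend on $n$ arbitrarily. With a matching converse, this gives the sharp worst-case threshold on the minimum expected degree for every $m$ and $s$. For fixed $m$ and polylogarithmically small edge probabilities, we remove the margin entirely. For edge probabilities of constant order bounded away from one, a degree condition of the same form holds with a worse constant, and we show that some loss in the constant is unavoidable.
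\end{abstract}

\tableofcontents

\section{Introduction}

The same population is often recorded in several networks whose node labels cannot be compared. Recovering the correspondence between them is the problem of graph alignment. It underlies the de-anonymization of social networks~\cite{NS09} and the comparison of protein interaction networks across species~\cite{SXB08}. In such applications there may be many networks, each showing a small part of the underlying structure, and that structure is neither homogeneous nor known.

Ameen and Hajek~\cite{AH} studied $m$ graphs subsampled with probability $s$ from a parent graph with independent edges. Let $d_i$ be the expected degree of node $i$ in the parent, let $\pmax$ be the largest edge probability, and put $\kappa=s(1-(1-s)^{m-1})$. Their main theorem states that, for fixed $m$ and $s$, exact recovery is possible without knowing the edge probabilities if, for some $\alpha\in(0,1]$ and $\eps>0$,
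\begin{equation}\label{eq:AH}
\sum_{i=1}^n e^{-\kappa d_i}=o(n^{-\alpha})\qquad\text{and}\qquad \pmax=o(n^{\alpha/2-\eps-1}).
\end{equation}
Near the threshold $\alpha$ is small, so no edge probability may be much larger than $1/n$. Their algorithm also starts by matching pairs of graphs, which requires each pair to be informative. We determine what can be done without these restrictions.

\subsection{Related Work}

The subsampling model is due to Pedarsani and Grossglauser~\cite{PG11}. For two Erd\H{o}s--R\'enyi (ER) graphs, the exact recovery threshold was found by Cullina and Kiyavash~\cite{CK17} and by Wu, Xu and Yu~\cite{WXY22}. R\'acz and Sridhar~\cite{RS23} treated two inhomogeneous graphs with the $k$-core estimator of~\cite{CKMP19}. They assumed $\pmax\le n^{-1/2-\Omega(1)}$ and asked whether this can be relaxed. Ding, Fei and Wang~\cite{DFW23} gave an efficient algorithm for highly correlated inhomogeneous pairs, and Vassaux~\cite{V26} studied partial and almost exact recovery for sparse pairs.

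For a fixed number of graphs with logarithmic degrees, the threshold was obtained in~\cite{AH} for ER graphs and by R\'acz and Zhang~\cite{RZ24} for two-community block models. Converses that reveal all correspondences but one are developed in~\cite{AH26}. In the Gaussian model, Vassaux and Massouli\'e~\cite{VM25} found the threshold for fixed $m$, and Even and Ganassali~\cite{EG25} treated growing $m$ up to constant factors. Wang and Hu~\cite{WH26} studied the related problem of matching several databases. The closest result to ours is~\eqref{eq:AH}.

Several of our ingredients come from earlier work. The smallest union is the maximum likelihood rule for ER graphs, as derived in~\cite{AH}, and our cut counts are a variant of the weighted transitivity graphs used there. Comparing destroyed and created overlaps, and obtaining converses from transpositions, follow~\cite{CK17,WXY22}. The fractional exponent in Theorem~\ref{thm:main} is Gallager's device~\cite{Gal65}.

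\subsection{Contributions}

We replace the sparsity assumption in~\eqref{eq:AH} by $\pmax=o(1)$ and allow arbitrary sequences $m$ and $s$. The resulting condition is sharp in the worst case over the edge probabilities. It covers regimes in which almost all nodes are isolated in the intersection of any given pair of graphs, and the case $m=2$ answers the question of~\cite{RS23}. For fixed $m$ we also show that $\alpha=0$ suffices when $\pmax$ is polylogarithmically small. Finally, we show that $\pmax=o(1)$ is exactly the range in which $\kappa$ is the correct constant, and we give a sufficient condition for every constant $\pmax<1$. In this last regime we do not determine the best constant.

\section{Model}

Let $\mathbf P=(p_{uv})$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ and zero diagonal. The parent graph $G$ on $[n]$ contains each pair $e=\{u,v\}$ independently with probability $p_e=p_{uv}$. Each of $G_1',\dots,G_m'$ retains each edge of $G$ independently with probability $s$. We observe $G_1=G_1'$ and $G_k=\pi^*_{1k}(G_k')$ for $2\le k\le m$, where the $\pi^*_{1k}$ are independent uniform permutations. An estimator \emph{achieves exact recovery} if it outputs $(\pi^*_{12},\dots,\pi^*_{1m})$ with probability $1-o(1)$. Unless declared fixed, $\mathbf P$, $m\ge2$ and $s\in(0,1]$ may depend on $n$.

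\paragraph{Notation} Graphs are identified with their edge sets, and $\supp\pi$ is the set of points moved by a permutation $\pi$. For real $t>0$ let
\[
a_t=1-(1-s)^t,\qquad \kappa=sa_{m-1},\qquad d_v=\sum_u p_{uv},\qquad \lambda_v=\kappa d_v,
\]
and put $a_0=0$. For a set $S$ of nodes, $d(S)$ and $\lambda(S)$ are the corresponding sums. We write $v^*$ for a node of smallest expected degree. Our conditions are stated through the nonincreasing function
\[
\Psi(x)=\sum_{u<v}e^{-x(d_u+d_v)}.
\]

\section{Main Results and Algorithms}

\subsection{Exact recovery threshold: Positive results}

The estimator is Algorithm~1 of Section~\ref{sec:alg}. It has one integer parameter $b$ and does not use $\mathbf P$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $p_0>0$, depending only on $\eps$, with the following property. Suppose that $\pmax\le p_0$ and that, for some $t=t(n)\in(0,1]$,
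\begin{equation}\label{eq:main}
m^t\,\Psi\big((1-\eps)\,a_t\,a_{m-1}\big)\to0 .
\end{equation}
Then Algorithm~1 with $b=\min\{m,\,1+\lceil s^{-1}\log(4/\eps)\rceil\}$ achieves exact recovery.
\end{theorem}

We comment on the statement.
\begin{itemize}
\item With $t=1$, condition~\eqref{eq:main} reads $m\sum_{u<v}e^{-(1-\eps)\kappa(d_u+d_v)}\to0$. Smaller values of $t$ help when $m$ is at least polynomial in $n$ and $s$ does not vanish.
\item For fixed $m$, it suffices that $\pmax=o(1)$ and $\kappa\min_v d_v\ge(1+\eps)\log n$. This covers block models and noisy geometric graphs with any vanishing edge probabilities, and Chung--Lu graphs whose weights satisfy $\max_i w_i^2=o(\sum_i w_i)$.
\item Take $m=\lceil\sqrt n\rceil$, $s=1/m$, and all $d_v$ equal to a large multiple of $\sqrt n\log n$, with $\pmax=o(1)$. The theorem applies, although the intersection of two graphs has expected degree $o(1)$.
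\end{itemize}

For fixed $m$, the factor $1-\eps$ can be removed as well.

\begin{theorem}\label{thm:window}
Fix $m$. Suppose that $\pmax\le(\log n)^{-21m^2}$ and $\Psi(\kappa)\to0$. Then Algorithm~1 with $b=m$ achieves exact recovery.
\end{theorem}

By Lemma~\ref{lem:count} below, $\Psi(\kappa)\to0$ is equivalent to $\sum_ve^{-\kappa d_v}-\max_ve^{-\kappa d_v}\to0$. Thus Theorem~\ref{thm:window} contains~\eqref{eq:AH}, with $\alpha=0$ and a much weaker assumption on $\pmax$. The next result allows edge probabilities of any constant size below one.

\begin{theorem}\label{thm:dense}
For every $p\in(0,1)$ there is $c>0$, depending only on $p$, such that if $\pmax\le p$ and $m\Psi(c\kappa)\to0$, then Algorithm~1 with $b=\min\{m,\,1+\lfloor(1-\sqrt p)/s\rfloor\}$ achieves exact recovery.
\end{theorem}

\subsection{Exact recovery threshold: Negative results}

The converses hold even for estimators that know $\mathbf P$. Define
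\begin{equation}\label{eq:dstar}
d^*(n)=\inf_{0<t\le1}\frac{\log n+\frac t2\log m}{\big(1-(1-s)^t\big)\big(1-(1-s)^{m-1}\big)} .
\end{equation}
Since $a_t\le s$ and $(1-s)a_t\le ts$ for $t\le1$, we have $d^*(n)\sim(\log n+\frac12\log m)/\kappa$ whenever $s\to0$ or $m=n^{o(1)}$. Call two nodes \emph{twins} if exchanging them leaves $\mathbf P$ unchanged.

\begin{theorem}\label{thm:converse}
Fix $\eps\in(0,1)$ and let $\pmax=o(1)$. Suppose there is a set $T_0$ of $n_0\to\infty$ mutual twins, of expected degree $d\le(1-\eps)d^*(n_0)$, such that $\kappa p_{uv}\le n_0^{-1+o(1)}$ for $u,v\in T_0$. Then every estimator is correct with probability $o(1)$.
\end{theorem}

\begin{corollary}[Sharp threshold]\label{cor:sharp}
Fix $\eps\in(0,1)$. Let $m$ and $s$ be arbitrary, let $p=o(1)$, and let $d\le p\lfloor n/2\rfloor$. Consider the class of matrices with $\pmax\le p$ and $\min_vd_v\ge d$.
\begin{enumerate}
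\item[(a)] If $d\ge(1+\eps)d^*(n)$, then Algorithm~1, with $b$ depending only on $m,s,\eps$, achieves exact recovery on the whole class.
\item[(b)] If $d\le(1-\eps)d^*(n)$, then the class contains a matrix for which every estimator is correct with probability $o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), choose $t$ with $da_ta_{m-1}\ge(1+\eps/2)(\log n+\frac t2\log m)$. With $\eps/8$ in place of $\eps$, the left side of~\eqref{eq:main} is at most $(n^2m^t)^{-\eps/4}$. For (b), split the nodes into parts of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Give probability $d/\lfloor n/2\rfloor$ to the pairs across the parts and $0$ to the others. Apply Theorem~\ref{thm:converse} to the first part, using $d^*(\lceil n/2\rceil)\sim d^*(n)$.
\end{proof}

If $\log m\le n^{o(1)}$, then Theorem~\ref{thm:converse} also applies to every block of linear size in a block model, because $\kappa d^*(n)\le\log n+\frac12\log m$. So $\min_vd_v\sim d^*(n)$ is the threshold for each block model with $\pmax=o(1)$ and blocks of linear size, including ER graphs. For some other matrices, an estimator that knows $\mathbf P$ can do better~\cite{AH}.

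Our last result shows that $p_0$ in Theorem~\ref{thm:main} must tend to zero with $\eps$, and that $c$ in Theorem~\ref{thm:dense} must tend to zero as $p\to1$.

\begin{theorem}\label{thm:hub}
Fix $m$, $s$ and $p,\eps\in(0,1)$, and set
\[
\gamma=-\frac1{2p}\log\Big(1-2\kappa p\big(\sqrt{1-pa_m}-\sqrt{p(1-a_m)}\big)^2\Big).
\]
Then $0<\gamma<\kappa$, and $\gamma\to0$ as $p\to1$. Designate $n_1\ge1$ nodes as hubs. Let $p_{uv}=p$ if exactly one of $u,v$ is a hub, and $p_{uv}=0$ otherwise. If the minimum expected degree $d=n_1p$ satisfies $\gamma d\le(1-\eps)\log n$, then every estimator is correct with probability $o(1)$.
\end{theorem}

\subsection{Estimation Algorithm}\label{sec:alg}

\begin{quote}
\textbf{Algorithm 1: Matching through the smallest union.}\\
\textbf{Input:} graphs $G_1,\dots,G_m$ and an integer $1\le b\le m$.\\
\textbf{Step 1.} Choose $\widehat\pi_{12},\dots,\widehat\pi_{1b}$ jointly to minimize the number of edges of
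\[
\widehat H=G_1\cup\widehat\pi_{12}^{-1}(G_2)\cup\dots\cup\widehat\pi_{1b}^{-1}(G_b).
\]
\textbf{Step 2.} For each $k>b$, choose $\widehat\pi_{1k}$ to minimize $|\widehat H\cup\widehat\pi_{1k}^{-1}(G_k)|$.
\end{quote}

In Theorem~\ref{thm:main}, Step 1 uses either all the graphs or enough of them to reveal almost all of the parent. Step 1 is not the maximum likelihood rule when $\mathbf P$ is inhomogeneous, so our analysis does not use likelihoods. Like the algorithm of~\cite{AH}, it searches over permutations and is not efficient.

\section{Preliminaries: On the Union of Misaligned Graphs}\label{sec:prelim}

A wrong alignment enlarges the union by separating copies of one edge, and shrinks it by superposing different edges. We call these effects the loss and the gain. This section bounds both in terms of a single weight of the alignment.

\subsection{Loss and gain}

An \emph{alignment} is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of permutations. Let $F(\sigma)=|\bigcup_k\sigma_k(G_k')|$. Replacing every $\sigma_k$ by $\tau\sigma_k$ gives an \emph{equivalent} alignment with the same value of $F$. An alignment is \emph{trivial} if it is equivalent to $\id=(\id,\dots,\id)$. A candidate $(\widehat\pi_{1k})$ corresponds to $\sigma_1=\id$ and $\sigma_k=\widehat\pi_{1k}^{-1}\pi^*_{1k}$. We call $(G_1',\dots,G_m')$ \emph{rigid} if $F(\sigma)>F(\id)$ for all nontrivial $\sigma$. Step 1 succeeds if the first $b$ graphs are rigid.

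Let $S_k=\supp\sigma_k$, and define the \emph{weight} $W(\sigma)=\sum_k\lambda(S_k)$. For a pair $e$, let $K_e=\{k:e\in G_k'\}$ and $r_e=|\{\sigma_k(e):k\in K_e\}|$. The sets $K_e$ are independent. The \emph{loss} and the \emph{gain} are
\[
L=\sum_e(r_e-1)^+,\qquad X=\sum_er_e-F(\sigma)=\sum_f(n_f-1)^+,
\]
where $n_f$ counts the pairs $e$ with $\sigma_k(e)=f$ for some $k\in K_e$.

Call $e=\{u,v\}$ \emph{flipped} if $(\sigma_k(u),\sigma_k(v))=(\sigma_l(v),\sigma_l(u))$ for some $k,l\in K_e$. Let $Y$ be the number of flipped pairs, and put $Z=X+Y$. Let $M_v$ count the pairs $e\ni v$ for which $k\mapsto\sigma_k(v)$ is not constant on $K_e$. Such a pair is flipped or has $r_e\ge2$. Hence
\begin{equation}\label{eq:split}
F(\sigma)-F(\id)=L-X\ \ge\ \frac12\sum_vM_v-Z .
\end{equation}
For $U\subseteq[m]$, let $N_v(U)$ count the pairs $e\ni v$ such that $K_e$ meets both $U$ and its complement. It is a sum of independent Bernoulli variables with mean $a_{|U|}a_{m-|U|}d_v$. If $U$ is a union of level sets of $k\mapsto\sigma_k(v)$, then $M_v\ge N_v(U)$.

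We use the following facts.
\begin{enumerate}
\item[(F1)] A sum $N$ of independent Bernoulli variables with mean $\mu$ satisfies $\E e^{xN}\le\exp(\mu(e^x-1))$ for all real $x$.
\item[(F2)] Harris's inequality~\cite{Har60}: if $f$ is an increasing and $g$ a decreasing function of independent bits, then $\E[fg]\le\E f\,\E g$. The variables $L,X,Y$ and $N_v(U)$ are increasing in the bits that determine the parent and the subsampling.
\item[(F3)] We have $\kappa\le ms^2$, and $a_ja_{m-j}\ge\kappa$ for $1\le j\le m-1$ by concavity in $j$. If $ms\le A$ with $A\ge1$, then $a_j\ge1-e^{-js}\ge js/(2A)$ for $j\le m$. In that case $ms^2\le4A\kappa$.
\item[(F4)] If $x_u+x_v\ge0$ for all $u\ne v$, then $\sum_{v\in S}x_v\ge0$ whenever $|S|\ne1$. This applies to the support of any permutation.
\end{enumerate}
The hypotheses of Theorems~\ref{thm:main}--\ref{thm:dense} force $\min_{u\ne v}(d_u+d_v)\to\infty$. In this section and in the proofs of those theorems we therefore assume $d_u+d_v\ge4$ for $u\neq v$. Then $d(S)\ge2|S|$ whenever $|S|\ne1$.

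\begin{lemma}\label{lem:count}
If $\Psi(x)\le1/8$, then
\[
\sum_{v\ne v^*}e^{-xd_v}\le\sqrt{2\Psi(x)},\qquad
\sum_{\pi\ne\id}e^{-xd(\supp\pi)}\le10\Psi(x),\qquad
\sum_{\sigma\ne\id}e^{-x\sum_kd(S_k)}\le e^{10m\Psi(x)}-1 .
\]
\end{lemma}

\begin{proof}
Write $x_v=e^{-xd_v}$, $y=\sum_{v\ne v^*}x_v$ and $\Psi=\Psi(x)$. Then $x_{v^*}y\le\Psi$. Expanding $y^2$ and using $x_v^2\le x_{v^*}x_v$ gives $y^2\le2\Psi$, so $y\le1/2$. The permutations that move $j$ points contribute at most $y^j+jx_{v^*}y^{j-1}\le(j+2)2^{2-j}\Psi$. These bounds sum to $10\Psi$ over $j\ge2$. The last sum is thus at most $(1+10\Psi)^m-1$.
\end{proof}

\subsection{On the gain}

With $m$ permutations there is no cycle decomposition to exploit. We instead expose the pairs one at a time, and charge in advance for the coincidences that each exposed edge makes possible. Let
\[
\Delta(\sigma)=\sum_{k<l}\ \sum_{e:\,\sigma_k(e)\ne\sigma_l(e)}p_e .
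\]

\begin{lemma}\label{lem:mgf}
Let $\theta,B>0$ and $z=B\pmax ms(e^\theta-1)$. If $B\ge e^z\big(1+s(e^{\theta+z}-1)\big)^m$, then
\[
\log\E e^{\theta X}\le B^2(e^\theta-1)\,\pmax s^2\Delta(\sigma).
\]
\end{lemma}

\begin{proof}
List the pairs as $e_1,e_2,\dots$, and abbreviate $K_i=K_{e_i}$ and $p_i=p_{e_i}$. Let
\[
R_i=\{\sigma_k(e_h):h\le i,\ k\in K_h\},\qquad J_i=\{k:\sigma_k(e_i)\in R_{i-1}\}.
\]
Since $r_{e_i}-|R_i\setminus R_{i-1}|\le|K_i\cap J_i|$, we have $X\le\sum_i|K_i\cap J_i|$. Put $\beta=Bs(e^\theta-1)$ and
\[
T_i=\theta\sum_{h\le i}|K_h\cap J_h|+\beta\sum_{h>i}p_h\,\big|\{l:\sigma_l(e_h)\in R_i\}\big| .
\]
Then $T_0=0$, and the last $T_i$ is at least $\theta X$.

Let $w_{ik}$ be the sum of $p_h$ over all $(h,l)$ with $h>i$ and $\sigma_l(e_h)=\sigma_k(e_i)$. Each $l$ contributes at most one term, so $\beta w_{ik}\le z$. With $x_k=\theta\one\{k\in J_i\}+\beta w_{ik}$,
\[
T_i-T_{i-1}\le-\beta p_i|J_i|+\sum_{k\in K_i}x_k .
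\]
Given $K_1,\dots,K_{i-1}$, the expectation of $\exp(\sum_{k\in K_i}x_k)$ is $1+p_i(\prod_k(1+y_k)-1)$, where
\[
y_k=s(e^{x_k}-1)\le se^z\big((e^\theta-1)\one\{k\in J_i\}+\beta w_{ik}\big).
\]
Also $y_k\le s(e^{\theta+z}-1)$. The assumption on $B$ now gives
\[
\prod_k(1+y_k)-1\le(1+\max_ky_k)^m\sum_ky_k\le\beta|J_i|+Bs\beta\sum_kw_{ik}.
\]
The terms in $|J_i|$ cancel. So the conditional expectation of $e^{T_i-T_{i-1}}$ is at most the deterministic quantity $\exp(Bs\beta p_i\sum_kw_{ik})$.

Finally, $\sum_{i,k}p_iw_{ik}$ is the sum of $p_ep_{e'}$ over all $k<l$ and $e\ne e'$ with $\sigma_k(e)=\sigma_l(e')$. Here $e'$ is determined by $(e,k,l)$, and $e'\ne e$ means $\sigma_k(e)\ne\sigma_l(e)$. The sum is therefore at most $\pmax\Delta(\sigma)$.
\end{proof}

\begin{corollary}\label{cor:gain}
Let $ms\le A$ with $A\ge1$, let $\theta>0$, and put $\Gamma=4Ae^{2\theta+2}(1+se^{2\theta+1})^{2m}$. If $\Gamma\pmax\le1$, then
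\begin{equation}\label{eq:Zmgf}
\log\E e^{\theta Z}\le\Gamma\pmax W(\sigma).
\end{equation}
In particular, for every $\eta>0$ there is $p_1=p_1(A,\eta)>0$ such that $\pmax\le p_1$ implies
\begin{equation}\label{eq:Ztail}
\P\big(Z\ge\eta W(\sigma)\big)\le e^{-W(\sigma)}\qquad\text{for every }\sigma .
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mgf} with $2\theta$ and $B=e(1+se^{2\theta+1})^m$. Its hypothesis holds because $z\le\Gamma\pmax\le1$. A pair with $\sigma_k(e)\ne\sigma_l(e)$ meets $S_k\cup S_l$, so $s^2\Delta\le ms^2\sum_kd(S_k)\le4AW$ by (F3). Hence $\log\E e^{2\theta X}\le\Gamma\pmax W$.

The variable $Y$ is a sum of independent indicators. Two indices $k,l$ can flip at most $|S_k|+|S_l|$ pairs, so $\E Y\le\pmax ms^2\sum_k|S_k|\le4A\pmax W$. By (F1), $\log\E e^{2\theta Y}\le\Gamma\pmax W$. The Cauchy--Schwarz inequality gives~\eqref{eq:Zmgf}.

Since $(1+sx)^{2m}\le e^{2Ax}$, the constant $\Gamma$ is bounded in terms of $A$ and $\theta$. Markov's inequality with $\theta=2/\eta$ gives~\eqref{eq:Ztail}.
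\end{proof}

\subsection{On the loss}

When $m$ is large, a node may share no edge of $G_k'$ with the other graphs for many values of $k$. So the loss cannot be bounded below node by node. We use the fact that each permutation which moves one node must move a second.

\begin{lemma}\label{lem:loss}
For $\eps\in(0,1)$ and $A\ge1$ there is $\eta>0$ with the following property. If $ms\le A$ and $m\Psi((1-\eps)\kappa)\to0$, then with probability $1-o(1)$ every alignment is equivalent to one with $\frac12\sum_vM_v\ge\eta W(\sigma)$.
\end{lemma}

\begin{proof}
Let $\theta=\log(4/\eps)$ and $c=\eps/(2\theta)$. By (F1), a sum $N$ of independent Bernoulli variables with mean $\mu$ satisfies
\begin{equation}\label{eq:lower}
\E e^{-\theta N}\le e^{-(1-\eps/2)\mu},\qquad \P(N\le c\mu)\le e^{-(1-\eps)\mu}.
\end{equation}
Choose $\delta\in(0,1/3]$ with $\frac c8\log(1/\delta)\ge4Ae^A+2$, and let $\rho=\delta/(8A^2)$.

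Let $\lambda'=\min_{v\ne v^*}\lambda_v$, which tends to infinity by Lemma~\ref{lem:count}. Put $V'=[n]\setminus\{v^*\}$ if $\lambda_{v^*}\le c\lambda'/4$, and $V'=[n]$ otherwise. In both cases $\sum_{v\in V'}e^{-(1-\eps)\lambda_v}\to0$. Write $\tN_v(k)=\min\{N_v(\{k\}),\lambda_v\}$. We show that three properties hold with probability $1-o(1)$.

\emph{(i) For all $k$ and $u\ne v$, we have $\tN_u(k)+\tN_v(k)\ge c(\lambda_u+\lambda_v)$.}

Discard the pair $\{u,v\}$ from both counts. They become independent, and each mean drops by at most $1$. For the resulting count $N$ at $v$,
\[
\E e^{-\theta\min\{N,\lambda_v\}}\le\E e^{-\theta N}+e^{-\theta\lambda_v}\le4e^{-(1-\eps/2)\lambda_v},
\]
and similarly at $u$. By Markov's inequality and a union bound, (i) fails with probability at most $16m\Psi((1-\eps)\kappa)$.

\emph{(ii) For all $v\in V'$ and $|U|\le\delta m$, we have $N_v(U)\ge\sum_{k\in U}\big(\tN_v(k)-\frac c2\lambda_v\big)$.}

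Let $|U|=j\ge1$ and $R=\sum_{e\ni v}|K_e\cap U|\,\one\{|K_e\cap U|\ge2\}$. Comparing the contribution of each pair gives $N_v(U)\ge\sum_{k\in U}N_v(\{k\})-R$. Take $e^\vartheta=\sqrt{m/j}$. For $\xi\sim\mathrm{Bin}(j,s)$,
\[
\E\big[e^{\vartheta\xi}\one\{\xi\ge2\}\big]\le j^2s^2e^{2\vartheta}(1+se^\vartheta)^j\le jms^2e^A\le4Ae^Aj\kappa .
\]
Thus $\E e^{\vartheta R}\le\exp(4Ae^Aj\lambda_v)$. By the choice of $\delta$,
\[
\P\big(R\ge\tfrac c2j\lambda_v\big)\le e^{-2j\lambda_v}(j/m)^{cj\lambda_v/8}.
\]
There are at most $(em/j)^j$ sets of size $j$, and $\lambda_v\ge8/c$ for large $n$. So (ii) fails at $v$ with probability at most $\sum_{j\ge1}e^{j-2j\lambda_v}\le2e^{-\lambda_v}$. The sum over $V'$ is $o(1)$.

\emph{(iii) For all $v\in V'$ and $\delta m\le|U|\le(1-\delta)m$, we have $N_v(U)\ge c\rho m\lambda_v$.}

By (F3), the mean of $N_v(U)$ is at least $\max\{1,\rho m\}\lambda_v$. For large $n$ we have $(1-\eps)\rho\lambda_v\ge1$. Then~\eqref{eq:lower} bounds the failure probability by $\exp(-(1-\eps)\lambda_v-m+1/\rho)$. The sum over at most $2^m$ sets and over $v\in V'$ is $o(1)$.

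Now assume (i)--(iii) and consider any alignment. Call $v$ \emph{stable} if $\sigma_k(v)$ takes one value $\tau(v)$ for at least $(1-\delta)m$ indices $k$. Any two such index sets intersect, so $\tau$ is injective. Extend $\tau$ to a permutation, and replace each $\sigma_k$ by $\tau^{-1}\sigma_k$. Let $U_v=\{k:v\in S_k\}$. We claim that every $v\in V'$ satisfies
\begin{equation}\label{eq:node}
M_v\ge c\rho\sum_{k\in U_v}\big(\tN_v(k)-\tfrac c2\lambda_v\big).
\end{equation}
If $v$ is stable, then $|U_v|\le\delta m$ and $M_v\ge N_v(U_v)\geq0$, so the claim follows from (ii) and $c\rho\le1$. If $v$ is not stable, then some union of level sets of $k\mapsto\sigma_k(v)$ has size between $\delta m$ and $(1-\delta)m$. Indeed, take a level set of size at least $\delta m$ if there is one, and otherwise add level sets until that size is reached. The claim then follows from (iii) and $\tN_v(k)\le\lambda_v$.

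By (i) and (F4), $\sum_{v\in S_k}\tN_v(k)\ge c\lambda(S_k)$. If $v^*\in S_k\setminus V'$, then its term is at most $\lambda_{v^*}\le c\lambda'/4\le c\lambda(S_k)/4$. Summing~\eqref{eq:node} over $V'$ therefore gives $\sum_vM_v\ge c\rho(c-c/4-c/2)W$. Take $\eta=c^2\rho/8$.
\end{proof}

\section{Proofs for Main Results}

\subsection{Analyzing Algorithm 1: Proof of Theorem~\ref{thm:main}}

Let $\eps'=\eps/4$, $A=3+\log(4/\eps)$ and $\kappa'=sa_{b-1}$. Then $(b+1)s\le A$. If $b<m$, then $a_{b-1}\ge1-\eps'$. In all cases $\kappa'\ge(1-\eps')\kappa$, and hence $(1-\eps/2)\kappa'\ge(1-3\eps')\kappa$. We may treat the values of $n$ with $s\le\eps'$ and with $s>\eps'$ separately.

If $s\le\eps'$, then $a_t/t\le s/(1-\eps')$. Raise~\eqref{eq:main} to the power $1/t$ and use $\sum x_i^{1/t}\le(\sum x_i)^{1/t}$. Since $(1-\eps)/(1-\eps')\le1-3\eps'$, we obtain
\begin{equation}\label{eq:smalls}
m\Psi\big((1-\eps/2)\kappa'\big)\to0 .
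\end{equation}
If $s>\eps'$, then $b$ is bounded, and $a_t\le s$ gives $\Psi((1-\eps)\kappa)\to0$. So in both cases $b\Psi((1-\eps/2)\kappa')\to0$.

\subsubsection{On step 1}

Apply Section~\ref{sec:prelim} to the first $b$ graphs, for which $\kappa'$ plays the role of $\kappa$. Take $\eta$ from Lemma~\ref{lem:loss}, with parameters $\eps/2$ and $A$, and require $p_0\le p_1(A,\eta)$. By~\eqref{eq:Ztail} and Lemma~\ref{lem:count}, we have $Z<\eta W(\sigma)$ for all $\sigma\ne\id$, except with probability $e^{10b\Psi(\kappa')}-1=o(1)$. Lemma~\ref{lem:loss} and~\eqref{eq:split} then show that these graphs are rigid with probability $1-o(1)$.

\subsubsection{On step 2}

Suppose $b<m$, and let $H=G_1'\cup\dots\cup G_b'$. For $k>b$ and $\pi\ne\id$ with support $S$, apply~\eqref{eq:split} to the alignment $(\id,\dots,\id,\pi)$ of $(G_1',\dots,G_b',G_k')$. This gives
\begin{equation}\label{eq:step2}
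|H\cup\pi(G_k')|-|H\cup G_k'|\ge\frac12\sum_{v\in S}\deg_{H\cap G_k'}(v)-Z_k(\pi),
\end{equation}
where $Z_k(\pi)$ counts the edges $e\in G_k'$ that meet $S$ and have $\pi(e)\in H$. We show that the right side is positive for all $k$ and $\pi$, with probability $1-o(1)$.

Put $C=\log(2/\eps'^2)$, $h=a_t/(ts)$, $\theta=Ch$ and $y=1-(1-\eps')a_t$. Concavity of $t\mapsto a_t$ gives $h\ge1$. We have $y\ge\eps'^{\,a_t}$ by the weighted AM--GM inequality, and $1-a_t=y-\eps'a_t\le ye^{-\eps'a_t}$. Hence
\[
y^{1/t}-(1-s)\ge y^{1/t}\big(1-e^{-\eps'hs}\big)\ge\eps'^{\,hs}\cdot\frac{\eps's}2\ge se^{-\theta}.
\]
That is, $(1-s+se^{-\theta})^t\le y$.

Fix $u\ne v$. Write $\bar d=d_u+d_v$ and $c=\eps'/C$, and let $D$ count the edges of $H$ that meet $\{u,v\}$. Given $H$, the number of these edges in $G_k'$ is $\mathrm{Bin}(D,s)$. The conditional probability that this number is at most $cs\bar d$ for some $k>b$ is at most
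\[
\min\big\{1,\ me^{\theta cs\bar d}(1-s+se^{-\theta})^D\big\}\le m^te^{\eps'a_t\bar d}\,y^D ,
\]
where we used $\min\{1,x\}\le x^t$. Since $\E D\ge(1-\eps')(\bar d-1)$, (F1) bounds the expectation of the right side by $m^t\exp(1-(1-3\eps')a_t\bar d)$. The sum over $u<v$ is $o(1)$ by~\eqref{eq:main}. By (F4), with probability $1-o(1)$ the first term on the right of~\eqref{eq:step2} is at least $\frac c2s\,d(S)$ for all $k$ and $\pi$.

It remains to show that $Z_k(\pi)<\frac c2s\,d(S)$ for all $k$ and $\pi$. If $s\le\eps'$, require $p_0\le p_1(A,c/2)$ and apply~\eqref{eq:Ztail} to the $b+1$ graphs above, for which $W=sa_bd(S)$. By Lemma~\ref{lem:count} and~\eqref{eq:smalls}, the total failure probability is at most $10m\Psi(sa_b)=o(1)$.

If $s>\eps'$, bound $Z_k(\pi)$ by the number of edges $e\in G$ that meet $S$ and have $\pi(e)\in G$. This number does not depend on $k$. It is the variable $Z$ for the alignment $(\id,\pi)$ in the model with $m=2$ and $s=1$, where $W=d(S)$. Requiring $p_0\le p_1(2,c\eps'/2)$, we get total failure probability at most $10\Psi(1)=o(1)$. All requirements on $p_0$ depend only on $\eps$, so the proof is complete.\qed

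\subsection{Removing the margin: Proof of Theorem~\ref{thm:window}}

Let $\zeta=1/\log n$, $\vartheta=\log\log n$ and $V'=[n]\setminus\{v^*\}$. Define
\[
y_v=\min_{\emptyset\ne U\subsetneq[m]}N_v(U),\qquad \omega_v=e^{\zeta\lambda_v-\vartheta y_v},\qquad \phi_v=e^{-(1-2\zeta)\lambda_v}.
\]
By (F1) and (F3), $\E\omega_v\le2^m\phi_v$. H\"older's inequality and Lemma~\ref{lem:count} give
\[
\sum_{v\in V'}\phi_v\le n^{2\zeta}\Big(\sum_{v\in V'}e^{-\lambda_v}\Big)^{1-2\zeta}\to0 .
\]
So for some deterministic $\delta_n\to0$, the event $\mathcal E=\{\sum_{v\in V'}\omega_v\le\delta_n\}$ has probability $1-o(1)$. On $\mathcal E$, every $T\subseteq V'$ of size $j$ satisfies $\prod_{v\in T}\omega_v\le\delta_n^j/j!$. These factorials will pay for the number of alignments.

\emph{One alignment.} Let $\sigma$ be nontrivial with $\sigma_1=\id$. Let $T=V'\cap\bigcup_kS_k$ and $j=|T|\ge1$. Then $M_v\ge y_v$ for $v\in T$, and $W\le2m\lambda(T)$. Take $\theta=2(m+2)\vartheta$ and $A=m$ in Corollary~\ref{cor:gain}. Then $\Gamma=O((\log n)^{8m^2+20m+8})$, so $2m\Gamma\pmax\le\zeta$ for large $n$. Hence $\E e^{\theta Z}\le e^{\zeta\lambda(T)}$.

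If $\mathcal E$ holds and $F(\sigma)\le F(\id)$, then~\eqref{eq:split} gives
\[
1\le e^{\theta Z-(m+2)\zeta\lambda(T)}\prod_{v\in T}\omega_v^{m+2}\le\Big(\frac{\delta_n^j}{j!}\Big)^{m+1}e^{\theta Z-(m+2)\zeta\lambda(T)}\prod_{v\in T}\omega_v .
\]
The variable $Z$ is increasing and the $\omega_v$ are decreasing, so (F2) applies to the expectation of the right side. Each $T$ arises from at most $((j+1)!)^{m-1}$ alignments. Therefore
\begin{equation}\label{eq:windowsum}
\P(\mathcal E\text{ holds and rigidity fails})\le\sum_{j\ge1}((j+1)!)^{m-1}\Big(\frac{\delta_n^j}{j!}\Big)^{m+1}\Sigma_j ,
\end{equation}
where $\Sigma_j$ is the sum of $e^{-\zeta\lambda(T)}\,\E\prod_{v\in T}e^{-\vartheta y_v}$ over the sets $T\subseteq V'$ of size $j$.

\emph{Summing over $T$.} List $T$ as $v_1,\dots,v_j$, and put
\[
q_i(v)=\kappa\sum_{l<i}p_{vv_l},\qquad h_i(v)=e^{-(1-\zeta)(\lambda_v-q_i(v))}\le1 .
\]
Discard from the counts at $v_i$ the pairs that join $v_i$ to earlier nodes. The counts at different nodes become independent. Summing over the choice of $U$ at each node, we get
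\[
\E\prod_{v\in T}e^{-\vartheta y_v}\le2^{mj}\prod_ih_i(v_i).
\]
Let $H_i=\sum_{v\in V'}h_i(v)$, which depends only on $v_1,\dots,v_{i-1}$. If $q_i(v)\le1$, then $h_i(v)\le e\phi_v$. So for large $n$ we have $H_i\le1+|\{v:q_i(v)>1\}|$.

If $j\le\log n$, this set is empty because $j\pmax\le1$. If $j>\log n$, its size is at most $\sum_vq_i(v)\le\lambda(T)$, and then $H_i\le j^2(1+\zeta\lambda(T)/j)$. In both cases $\prod_iH_i\le j^{2j}e^{\zeta\lambda(T)}$.

The products $\prod_ih_i(v_i)/H_i$ sum to at most $1$ over all lists, as is seen by summing over $v_j,v_{j-1},\dots,v_1$ in turn. Thus $\Sigma_j\le2^{mj}j^{2j}$. Using $j+1\le2^j$ and $j^j\le e^jj!$, we bound~\eqref{eq:windowsum} by $\sum_{j\ge1}(4^me^2\delta_n)^j=o(1)$.\qed

\subsection{Constant edge probabilities: Proof of Theorem~\ref{thm:dense}}

Suppose first that $(m-2)s\le1-\sqrt p$. Then $ms\le3$ and $(1-s)^{m-2}\ge\sqrt p$. Let $B=p^{-1/8}$. Choose $\theta>0$, depending only on $p$, so small that $e^\theta\le B$ and the hypothesis of Lemma~\ref{lem:mgf} holds. That lemma gives
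\[
\log\E e^{\theta X}\le p^{5/8}(1-e^{-\theta})s^2\Delta .
\]
We have $r_e\ge2$ whenever $K_e=\{k,l\}$ with $\sigma_k(e)\ne\sigma_l(e)$. So $\sum_e\P(r_e\ge2)\ge\sqrt p\,s^2\Delta$, and (F1) gives $\log\E e^{-\theta L}\le-\sqrt p\,(1-e^{-\theta})s^2\Delta$. By (F2),
\[
\P\big(F(\sigma)\le F(\id)\big)\le\E e^{\theta X}\,\E e^{-\theta L}\le e^{-8c_1s^2\Delta},\qquad c_1=\tfrac18(1-e^{-\theta})(p^{1/2}-p^{5/8})>0 .
\]
Let $S_{kl}=\supp(\sigma_k^{-1}\sigma_l)$. A node in $S_{kl}$ lies in at most one pair with $\sigma_k(e)=\sigma_l(e)$. Hence
\[
\Delta\ge\frac12\sum_{k<l}\big(d(S_{kl})-|S_{kl}|\big)\ge\frac14\sum_{k<l}d(S_{kl}).
\]
Choose $k$ to minimize $\sum_ld(S_{kl})$, and pass to the equivalent alignment with $\sigma_k=\id$. It satisfies $\Delta\ge\frac m8\sum_ld(S_l)$. A union bound over these representatives and Lemma~\ref{lem:count} give
\begin{equation}\label{eq:densebound}
\P(\text{rigidity fails})\le\exp\big(10m\Psi(c_1ms^2)\big)-1,
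\end{equation}
provided $\Psi(c_1ms^2)\le1/8$.

Now let $m$ be arbitrary and put $c=c_1(1-\sqrt p)/2$. The choice of $b$ ensures that $(b-1)s\le1-\sqrt p$ and $c_1bs^2\ge2c\kappa$. Apply~\eqref{eq:densebound} to the first $b$ graphs if $b\ge2$, and to $(G_1',\dots,G_b',G_k')$ for each $k>b$. If all these tuples are rigid, both steps succeed. The failure probability is $O(m^2\Psi(2c\kappa))=O((m\Psi(c\kappa))^2)=o(1)$.\qed

\subsection{On necessary conditions: Proofs of Theorems~\ref{thm:converse} and~\ref{thm:hub}}

Fix $k$. Let $g_{uw}$ be the indicator of $\{u,w\}\in G_k'$, and let $h_{uw}$ be the indicator of $\{u,w\}\in\bigcup_{l\ne k}G_l'$. For twins $u,v$ and $w\notin\{u,v\}$, put
\[
\xi_w=(g_{uw}-g_{vw})(h_{uw}-h_{vw}).
\]
Call $\{u,v\}$ \emph{ambiguous} if, for some $k$, one of the following holds: $\xi_w\le0$ for all $w$; or the nonzero $p_{uw}$ are all equal and $\sum_w\xi_w\le0$.

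\begin{lemma}\label{lem:swap}
If the number of ambiguous pairs tends to infinity in probability, then every estimator is correct with probability $o(1)$.
\end{lemma}

\begin{proof}
Let $s<1$. The probability that $K_e=K$ is $p_e(1-s)^m(s/(1-s))^{|K|}$ for nonempty $K$, and $1-p_ea_m$ for empty $K$. Exchanging $u$ and $v$ in $G_k'$ preserves $|K_{uw}|+|K_{vw}|$, and it changes the number of nonempty sets among these two by $\xi_w$. So it multiplies the likelihood by
\[
\prod_{w:\,p_{uw}>0}\Big(\frac{p_{uw}(1-s)^m}{1-p_{uw}a_m}\Big)^{\xi_w}.
\]
Each base is at most $1$, so the product is at least $1$ for an ambiguous pair. If $s=1$, then $g=h$, and the exchange of an ambiguous pair leaves $G_k'$ unchanged.

When $k=1$, we make the exchange in all the other graphs instead. This gives the same likelihood because $u$ and $v$ are twins. Thus distinct ambiguous pairs give distinct wrong candidates, each with posterior probability at least that of the truth. A candidate with $R$ such rivals has posterior probability at most $1/(R+1)$. Hence, for every fixed $R$, the probability of success is at most $1/(R+1)+o(1)$.
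\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:converse}}

Choose $T\subseteq T_0$ of size $\lfloor n_0^{1-\eps/8}\rfloor$, and call a pair \emph{external} if it has exactly one endpoint in $T$. For $v\in T$, let $\mathcal I_v$ be the set of $k$ such that no external pair at $v$ lies in both $G_k'$ and another graph. These sets are i.i.d., and their law is invariant under permutations of $[m]$. Put $j=1$ if $m\le\log n_0$, and $j=\lfloor\sqrt m\rfloor$ otherwise. We claim that
\begin{equation}\label{eq:q}
q:=\P(\mathcal I_v\cap[j]\ne\emptyset)\ge n_0^{-1+\eps/2-o(1)} .
\end{equation}

\emph{The claim implies the theorem.} The set $T$ contains a diverging number of disjoint groups of $\lceil1/q\rceil$ nodes. The union $\mathcal J$ of the sets $\mathcal I_v$ over one group meets $[j]$ with probability at least $1-1/e$. If $j=1$, the unions of two groups therefore intersect with probability at least $(1-1/e)^2$.

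If $j>1$, note that $\mathcal J$ is uniform given its size, so it meets $[j]$ with conditional probability at most $j|\mathcal J|/m$. Hence $\P(|\mathcal J|\ge j/4)\ge1-1/e-1/4>1/3$. Two independent uniform sets of size at least $j/4$ are disjoint with probability at most $e^{-j^2/(16m)}\le e^{-1/64}$.

So in both cases, pairing up the groups yields a diverging number of disjoint pairs $\{u,v\}$, each with an index $k\in\mathcal I_u\cap\mathcal I_v$. These are selected using external pairs only. For each of them, the probability that some pair inside $T$ at $u$ or $v$ lies in both $G_k'$ and another graph is at most $2|T|n_0^{-1+o(1)}=o(1)$. If there is no such pair, then $g_{uw}h_{uw}=g_{vw}h_{vw}=0$ for all $w$, so $\{u,v\}$ is ambiguous. By Markov's inequality, at least half of the selected pairs are ambiguous with probability $1-o(1)$. Lemma~\ref{lem:swap} applies.

\emph{Proof of the claim.} Let $H=\bigcup_{l>j}G_l'$, and let $D$ count the external pairs at $v$ that lie in $H$. It is a sum of independent Bernoulli variables with parameters $o(1)$ and total mean $\mu\le da_{m-1}$. Given $H$, some $G_k'$ with $k\le j$ avoids these $D$ pairs with probability at least $\frac12\min\{1,j(1-s)^D\}$. Take the first such $k$.

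The pairs $e\notin H$ remain independent. Each lies in both $G_k'$ and another graph with conditional probability
\[
\frac{p_es\,(a_{m-1}-a_{m-j})}{1-p_ea_{m-j}}\le2p_e\kappa\,\frac{j-1}{m-1},
\]
by concavity of $t\mapsto a_t$. Since $\kappa d\le\log n_0+\frac12\log m$, none of the external pairs at $v$ does so with probability at least $\exp(-4\kappa d\frac{j-1}{m-1})=n_0^{-o(1)}$. It therefore suffices to prove the bound in~\eqref{eq:q} for $\E\min\{1,j(1-s)^D\}$.

We have $\frac12\log m\le\log j+o(\log n_0)$. Together with $d\le(1-\eps)d^*(n_0)$, this gives, uniformly in $t\in(0,1]$,
\begin{equation}\label{eq:slack}
(1+\eps/2)\mu a_t\le(1-\eps/2+o(1))\log n_0+t\log j .
\end{equation}
If $s=1$, let $t\to0$ and use $\P(D=0)\ge e^{-(1+o(1))\mu}$.

If $s<1$, put $\Lambda=-\log(1-s)$, $V=\log j-\Lambda D$ and $\psi(t)=\log\E e^{tV}$. By~\eqref{eq:slack}, for $t\in[0,1]$ and large $n$,
\begin{equation}\label{eq:psi}
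\psi(t)\ge t\log j-(1+o(1))\mu a_t\ge-(1-\eps/2+o(1))\log n_0+\tfrac\eps4\mu a_t .
\end{equation}
Let $t$ minimize $\psi$ on $[0,1]$, and let $Q$ be the law tilted by $e^{tV}$. Then
\[
\E\min\{1,e^V\}=e^{\psi(t)}\,\E_Q\exp\big(-tV^+-(1-t)V^-\big).
\]
Under $Q$, the variable $D$ is still a sum of independent Bernoulli variables with parameters at most $1/2$, and its mean is at most $2\mu e^{-t\Lambda}$. Since $x^2\le2(e^x-1)$ for $x\geq0$,
\[
\varsigma^2:=\mathrm{Var}_Q(tV)\le2\mu(t\Lambda)^2e^{-t\Lambda}\le4\mu a_t .
\]
If $t=1$, then $\E_QV=\psi'(1)\le0$, so $\E_QV^+\le\varsigma$. By Jensen's inequality, the $Q$-expectation above is at least $e^{-\varsigma}$.

If $t<1$, then $\E_QV\ge0$ and $t\,\E_QV=0$. We use the bound $Q(D\le\E_QD)\ge1/28$. To see it, let $\bar D=D-\E_QD$ have variance $\nu^2$. If $\nu^2<1/4$, then $\E_QD<1/2$, so $Q(D=0)>1/2$. Otherwise $\E_Q\bar D^4\le3\nu^4+\nu^2\le7\nu^4$. H\"older's inequality then gives $\E_Q\bar D^-=\frac12\E_Q|\bar D|\ge\nu/\sqrt{28}$, and the bound follows by Cauchy--Schwarz. Combining it with Chebyshev's inequality,
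\[
Q(V\ge0,\ tV\le8\varsigma)\ge\tfrac1{28}-\tfrac1{64}>\tfrac1{100}.
\]
In both cases $\E\min\{1,e^V\}\ge\frac1{100}\exp(\psi(t)-16\sqrt{\mu a_t})$. The function $\frac\eps4x-16\sqrt x$ is bounded below, so~\eqref{eq:psi} proves the claim.\qed

\subsubsection{Proof of Theorem~\ref{thm:hub}}

The square in the definition of $\gamma$ is positive and at most $(1-pa_m)-p(1-a_m)=1-p$. Hence
\[
1>e^{-2p\gamma}\ge1-2\kappa p(1-p)\ge(1-2p+2p^2)^\kappa>e^{-2p\kappa},
\]
which proves the assertions about $\gamma$.

Take $k=m$. For a non-hub $u$ and a hub $w$, the law $(\pi_{ij})$ of $(g_{uw},h_{uw})$ satisfies
\[
\pi_{11}\pi_{00}=p\kappa(1-pa_m),\qquad \pi_{10}\pi_{01}=p^2\kappa(1-a_m).
\]
For two non-hubs $u,v$, the vectors $(g_{uw},h_{uw},g_{vw},h_{vw})$ are i.i.d.\ over the hubs $w$, with law $\pi\otimes\pi$. Four outcomes have $\xi_w\ne0$. Replace the mass of each of them by $\sqrt{\pi_{11}\pi_{00}\pi_{10}\pi_{01}}$. The total mass becomes $e^{-2p\gamma}$; normalize it to obtain a law $Q$. This law is symmetric in $u$ and $v$, has $\E_Q\xi_w=0$, and has relative entropy $2p\gamma$ with respect to $\pi\otimes\pi$.

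Round the masses of $Q$ down to multiples of $1/n_1$, and put the remainder on the all-zero outcome. The resulting type is symmetric and has $\sum_w\xi_w=0$. So a pair $\{u,v\}$ whose $n_1$ vectors have this empirical law is ambiguous. Let $\beta$ be the probability of this event. Since $n_1=O(\log n)$, Stirling's formula gives $\beta\ge e^{-2p\gamma n_1-o(\log n)}\ge n^{-2+\eps}$ for large $n$.

Let $\beta_1$ be the probability that a single non-hub has the marginal type. Then $\beta\le\beta_1^2$. By exchangeability of the hubs, two pairs that share one node both have the chosen type with probability $\beta^2/\beta_1\le\beta^{3/2}$. Disjoint pairs are independent. The number of pairs of this type therefore has mean of order $n^2\beta\to\infty$ and variance $O(n^2\beta+n^3\beta^{3/2})=o(n^4\beta^2)$. Chebyshev's inequality and Lemma~\ref{lem:swap} finish the proof.\qed

\section{Conclusion}

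When the edge probabilities vanish, the minimum expected degree that guarantees exact alignment is $d^*(n)$, for any number of graphs and any subsampling probability. An estimator that knows nothing about the edge probabilities attains it. Several questions remain.

\begin{itemize}
\item \textbf{The constant for dense parents.} For fixed $m$, $s$ and $p<1$, Theorems~\ref{thm:dense} and~\ref{thm:hub} show that the worst-case threshold has order $\log n$, but their constants differ. We do not claim that $\gamma$ is sharp. The hub instance is essentially a problem of matching $m$ databases, where obstructions other than transpositions can dominate~\cite{WH26}.
\item \textbf{The range without a margin.} We have not optimized the exponent $21m^2$ in Theorem~\ref{thm:window}. Does $\pmax=O(\log^{-2}n)$ suffice?
\item \textbf{Efficient algorithms.} Step 1 searches over many permutations jointly. Can its guarantee be approached in polynomial time when pairs of graphs are uninformative?
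\end{itemize}

\end{document}
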